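\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{introremark}{Remark}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{R\!\operatorname{Hom}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
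\newcommand{\fe}{\mathfrak e}
\newcommand{\be}{\mathbf e}

\begin{document}

\title[Heegner cycles and Quot schemes]
{Modularity of Heegner Cycles by Localization on Quot Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Du's theorem that the twisted Heegner cycles
of codimension \(\kappa\ge2\) on a compact Kuga--Sato variety are the
coefficients of a Chow-valued cusp form of weight \(\kappa+\frac12\).
Torus localization on the Quot schemes of one family of abelian
surfaces produces rational equivalences among CM cycles. Their
coefficients are the Fourier coefficients of weak Jacobi forms, and
evaluating these forms at torsion points gives modularity.
The argument applies at every full level, so the genus twists
need no separate geometric treatment.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Gross, Kohnen and Zagier showed that Heegner divisor classes obey
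the linear relations among the Fourier coefficients of cusp forms of
weight \(3/2\) \cite{GKZ}. Du and Peng stated the analogue for Heegner
cycles modulo rational equivalence as a conjecture \cite{DuPeng}.
Du has proved it at every cyclic level and with every compatible
fundamental twist \cite[Theorems~1.1 and~1.2]{Du}. We prove these two
theorems by a different and much shorter argument, and extend them to
full level. We do not discuss the height formulas of \cite{Du}.

\subsection{Heegner cycles}
Fix \(\kappa\ge2\) and put \(a=\kappa-1\). Chow groups have complex
coefficients. For \(M\ge3\) let \(\cE\to Y=\Gamma(M)\backslash\HH\) be
the universal elliptic curve, with fibres \(\cE_z=\CC/(\ZZ z+\ZZ)\).
Let \(\mathcal Y_M\) be the smooth Kuga--Sato compactification of the
fibre power \(\cE^{2a}\). Write \(\varepsilon\) for the projector onto
classes that change sign under each inversion of a coordinate and each
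transposition of two coordinates.

A rational trace-zero \(2\times2\) matrix \(x\) with \(\det x>0\) has
one fixed point \(z_x\in\HH\). Its eigenvalue on \((z_x,1)^{\mathsf t}\)
is a trace-zero element of \(\operatorname{End}(\cE_{z_x})_\QQ\).
Let \(D_x\in\CH^1(\cE_{z_x}^2)\) be the class of its graph with the two
axis components removed. This class is additive in the endomorphism,
and we extend it linearly. Put
\[
 Z(x)=\text{the pushforward of }\varepsilon(D_x^{\boxtimes a})
 \text{ to }\CH^\kappa(\mathcal Y_M).
\]
It depends only on the \(\Gamma(M)\)-orbit of \(x\), and
\(Z(-x)=(-1)^aZ(x)\).

Let \(N\ge1\), let \(\Delta\) be a fundamental discriminant or \(1\),
and let \(r^2\equiv\Delta\bmod4N\). Consider the even lattice
\[
 L=\left\{\begin{pmatrix}b&-c/N\\ d&-b\end{pmatrix}:b,c,d\in\ZZ\right\},
 \qquad Q_N(x)=N\det x .
\]
Denote its dual by \(L^\sharp\), its Weil representation by \(\rho_L\),
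and the genus character on \(L^\sharp/\Delta L\) by \(\chi_\Delta\).
Put \(\widetilde\rho_L=\rho_L\) if \(\Delta>0\) and
\(\widetilde\rho_L=\bar\rho_L\) if \(\Delta<0\).
Take \(M=4N|\Delta|\). For \(\mu\in L^\sharp/L\) and
\(0<n\in\operatorname{sgn}(\Delta)Q_N(\mu)+\ZZ\) define
\begin{equation}\label{eq:heegner}
 Z_\kappa(n,\mu)=
 \sum_{\substack{x\in\Gamma(M)\backslash(r\mu+L)\\ Q_N(x)=|\Delta|n}}
 \chi_\Delta(x)Z(x).
\end{equation}

In \cite[\S2.1]{Du} the cycles are descended to level \(\Gamma_0(N)\).
There the fibre classes are scaled to have self-intersection \((-1)^a\)
and then multiplied by \(n^{a/2}\). The self-intersection of
\(\varepsilon(D_x^{\boxtimes a})\) is a fixed multiple of
\((\det x)^a\). Hence those cycles pull back to \eqref{eq:heegner}
times one nonzero constant, independent of \((n,\mu)\). Pullback is
injective, so the two normalizations give equivalent theorems.

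\subsection{Vanishing and modularity}
\begin{theorem}[Vanishing]\label{thm:vanishing}
Let \(f=\sum c_f(n,\mu)q^n\fe_\mu\) be a weakly holomorphic modular
form of weight \(\frac32-\kappa\) for the dual of \(\widetilde\rho_L\).
Then
\[
 Z_\kappa(f):=\sum_{\mu,\,n>0}c_f(-n,\mu)Z_\kappa(n,\mu)=0
 \qquad\text{in }\CH^\kappa(\mathcal Y_{M,\overline\QQ}).
\]
\end{theorem}

Let \(S_\kappa\) be the space of cusp forms of weight \(\kappa+\frac12\)
and type \(\widetilde\rho_L\) that are fixed by the Atkin--Lehner
involutions of \(L^\sharp/L\) at the primes dividing \((N,\Delta)\).
For a harmonic Maass form \(f\), define \(Z_\kappa(f)\) by the same
sum over its principal part.

\begin{theorem}[Modularity at cyclic level]\label{thm:cyclic}
The series \(\Phi_\kappa=\sum Z_\kappa(n,\mu)q^n\fe_\mu\) belongs to
\(S_\kappa\otimes\CH^\kappa(\mathcal Y_{M,\overline\QQ})\).
If \((g_i)\) is an orthogonal basis of \(S_\kappa\) and the harmonic
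form \(f_i\) has shadow \(g_i/\|g_i\|^2\), then
\(\Phi_\kappa=\sum_ig_i\otimes Z_\kappa(f_i)\).
\end{theorem}

Both results follow from one statement with no twist in it.
For any \(M\ge3\) put
\begin{gather*}
 [x_0,x_1,x_2]=\begin{pmatrix}x_0/2&-x_1\\x_2&-x_0/2\end{pmatrix},
 \qquad Q(x)=\frac{\det x}{M},\\
 K=M\,\mathfrak{sl}_2(\ZZ),\qquad
 K^\sharp=\{[x_0,x_1,x_2]:x_i\in\ZZ\}.
\end{gather*}
Then \(K\) is even, and \(K^\sharp\) is its dual for
\((x,x')=Q(x+x')-Q(x)-Q(x')\).

\begin{theorem}[Modularity at full level]\label{thm:full}
For every \(M\ge3\) the series
\[
 \Phi=\sum_{\substack{x\in\Gamma(M)\backslash K^\sharp\\ Q(x)>0}}
 Z(x)\,q^{Q(x)}\,\fe_{x+K}
\]
is a cusp form of weight \(\kappa+\frac12\) and type \(\rho_K\) with
values in \(\CH^\kappa(\mathcal Y_{M,\overline\QQ})\).
\end{theorem}

\begin{introremark}[Where the relations come from]\leavevmode
\begin{enumerate}
\item \emph{The surface.} A cyclic quotient \(\cA\) of \(\cE^2\) has
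divisor classes that record \(x\) modulo \(K\).
\item \emph{The rational equivalences.} A torus acts on the scheme of
rank-two subsheaves of \(\cO^2\) on the fibres of \(\cA\). Its fixed
points split a polarization as a sum of two effective classes, and new
splittings occur at CM points. An equivariant pushforward is polynomial
in the torus parameter, so the poles of the fixed-point contributions
must cancel.
\item \emph{The coefficients.} Each contribution is an integral over
two Hilbert schemes of points. On an abelian surface the diagonal has
square zero, and the usual recursion for such integrals reduces to a
quadratic equation. That equation defines an elliptic curve with a
marked point. Its uniformization turns the contributions into the
coefficients of a Jacobi form.
\end{enumerate}
\end{introremark}

\subsection{Relation to earlier work}
For divisors, Borcherds derived modularity from automorphic products
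and Serre duality \cite{Borcherds}. Bruinier and Ono treated the twists
\cite{BO}. Sreekantan found relations in codimension two
\cite{Sreekantan}. Zemel \cite{Zemel} and Du--Peng \cite{DuPeng}
obtained modularity modulo other equivalence relations.

To our knowledge \cite{Du} contains the only earlier proof in the Chow
group. It applies double ramification relations to stable maps into
Kummer surfaces, and uses derived geometry to decompose their
evaluation classes. Twists are then reached by a local transfer and a
bound for the Hecke spectrum on CM cycles. None of these steps occurs
here, and we use no result proved in \cite{Du}. We do borrow several
ideas from it. These are to encode the level in a quotient of a product
of elliptic curves, to let a curve class split on a special locus,
to compare virtual classes by Siebert's formula, and to separate
cosets by theta functions.

The closest method is that of Marian, Oprea and Pandharipande
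\cite{MOP}. They introduced the localization on these Quot schemes and
used it to relate \(\kappa\)-classes and Noether--Lefschetz loci for K3
surfaces. The recursion in Section~\ref{sec:hilb} is that of Ellingsrud,
G\"ottsche and Lehn \cite{EGL}. We arrange it as in Nekrasov's
Dyson--Schwinger equations \cite{Nekrasov}. The resulting curve is the
Seiberg--Witten curve of \(U(2)\) with two flavours, and
Proposition~\ref{prop:tate} is a form of the known relation between its
periods and its prepotential \cite{NO}. G\"ottsche, Nakajima and
Yoshioka used such a relation to express Donaldson wall-crossing terms
by modular forms \cite{GNY}. We prove the versions that we need.

\subsection{Organization of the paper}
Section~\ref{sec:cm} reduces Theorems~\ref{thm:vanishing}
and~\ref{thm:cyclic} to Theorem~\ref{thm:full} and constructs \(\cA\).
Section~\ref{sec:hilb} evaluates the Hilbert scheme integrals.
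Section~\ref{sec:quot} obtains the relations in the Chow group.
Section~\ref{sec:jacobi} shows that they imply Theorem~\ref{thm:full}.

\section{CM cycles and divisors on an abelian surface}\label{sec:cm}

\subsection{Reduction to full level over the open curve}
\begin{proof}[Proof of Theorems~\ref{thm:vanishing}
and~\ref{thm:cyclic}, assuming Theorem~\ref{thm:full}]
Take \(M=4N|\Delta|\). The map \(x\mapsto2Nx\) is an isometry from
\(Q_N/|\Delta|\) to \(Q\). It carries the even lattice \(\Delta L\),
whose dual is \(L^\sharp\), to a lattice containing \(K\).
Summing the components of \(\Phi\) over the cosets of this larger
lattice preserves modularity \cite[Lemma~3.1]{BY}. We obtain a cusp form
with components \(\Phi_\nu\), \(\nu\in L^\sharp/\Delta L\).

By \cite[Proposition~3.2]{AE}, the map
\(\fe_\mu\mapsto\sum_\nu\chi_\Delta(\nu)\fe_\nu\) intertwines
\(\widetilde\rho_L\) with the Weil representation of
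\((\Delta L,Q_N/|\Delta|)\). The sum is over \(\nu\equiv r\mu\bmod L\)
with \(Q_N(\nu)/|\Delta|\equiv\operatorname{sgn}(\Delta)Q_N(\mu)
\bmod\ZZ\). Both representations are unitary, so the adjoint map also
intertwines them. It takes \((\Phi_\nu)\) to \((2N)^a\Phi_\kappa\).
The involutions defining \(S_\kappa\) preserve \(r\mu\) and
\(Q_N(\mu)\), and therefore fix \(\Phi_\kappa\) term by term.

Thus \(\Phi_\kappa=\sum g_i\otimes z_i\) for some cycle classes
\(z_i\). The pairing of a cusp form with the principal part of a
harmonic form is its Petersson product with the shadow
\cite[Proposition~3.5]{BF}. This gives \(Z_\kappa(f_i)=z_i\), and it
gives \(Z_\kappa(f)=0\) when the shadow is zero.
\end{proof}

From now on \(M\ge3\) is arbitrary. Chow groups over \(\overline\QQ\)
inject into those over \(\CC\), so we work over \(\CC\).

We may also remove the cusps. Torsion translations act trivially on the
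divisor classes of a fibre. Hence \(Z(x)\) lies in Scholl's summand,
on which level translations act trivially and \(\varepsilon\) acts as
the identity. On this summand, restriction from \(\mathcal Y_M\) to the
\(2a\)-th fibre power of the N\'eron model is injective in motivic
cohomology \cite[Theorem~3.1.0]{Scholl}. The cuspidal fibres of that
power are disjoint unions of tori \(\mathbb G_m^{2a}\), and
\(\CH^a(\mathbb G_m^{2a})=0\) because \(a\ge1\). By the localization
sequence, further restriction to \(\cE^{2a}\) is injective in
codimension \(a+1\). We therefore regard \(Z(x)\) as an element of
\(\CH^\kappa(\cE^{2a})\).

\subsection{A surface that records the level}
Let \(\xi_1=z/M\) and \(\xi_2=1/M\) be the level sections of \(\cE\).
Over \(B=Y\times Y\) form the abelian scheme
\[
 \cA_B=(\cE\times\cE)/\langle(\xi_1,\xi_2)\rangle .
\]
Let \(\pi:\cA\to Y\) be its restriction to the diagonal, and let
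\(\varpi:\cE^2\to\cA\) be the quotient map. The only purpose of \(B\)
is to let us use ordinary virtual classes in place of reduced ones.
The modular discriminant trivializes a power of the Hodge line.
Hence \(T_Y\), \(\operatorname{Lie}\cA\) and \(R^i\pi_*\cO\) have
trivial rational Chern classes.

\begin{lemma}[Divisor classes]\label{lem:ns}\leavevmode
\begin{enumerate}
\item The group \(\operatorname{NS}(\cA_z)\) consists of the pairs
\(C=(\alpha,x)\in K^\sharp\times K^\sharp\) with \(\alpha\equiv x\bmod K\)
such that either \(x=0\), or \(Q(x)>0\) and \(z_x=z\).
One has \(C^2/2=Q(\alpha)-Q(x)\). The class is ample exactly when
\(C^2>0\) and \(\alpha_2>0\). Up to a universal sign, \(\varpi^*C\)
equals \(D_x\) modulo the two axes and the diagonal.
\item Each component of \(\Pic(\cA/Y)\) is a \(\Pic^0\)-torsor.
Its base is \(Y\) if \(x=0\), and the reduced point \(z_x\) otherwise.
\item Let \(h\in K\) with \(h_0\ne0\). The class \((h,0)\) is
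represented by a rigidified line bundle \(H\) on \(\cA\) with symmetric
first Chern class. The component \(\Pic^H\) of \(\Pic(\cA_B/B)\)
containing \(H\) is a \(\Pic^0\)-torsor over the reduced diagonal \(Y\).
\end{enumerate}
\end{lemma}
\begin{proof}
A class on \(\cE_z\times\cE_{z'}\) is a matrix
\(\left(\begin{smallmatrix}\alpha_2&-f\\-f^\vee&\alpha_1
\end{smallmatrix}\right)\) with \(\alpha_i\in\ZZ\) and
\(f\in\Hom(\cE_{z'},\cE_z)\). Its Euler characteristic is
\(\alpha_1\alpha_2-\deg f\). A cyclic subgroup is isotropic for every
alternating pairing, so the class descends exactly when the matrix
kills \((\xi_1,\xi_2)\). Descent divides the Euler characteristic
by \(M\).

For \(z=z'\) write \(f=\alpha_0/2+x\) with \(x\) of trace zero. Then
\[
 f\xi_2=x_2\xi_1+\tfrac12(\alpha_0-x_0)\xi_2,\qquad
 f^\vee\xi_1=\tfrac12(\alpha_0-x_0)\xi_1+x_1\xi_2 .
\]
The descent condition is therefore \(\alpha\equiv x\bmod K\), and (1)
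follows.

The Picard scheme is a \(\Pic^0\)-torsor over the scheme of these
matrices. Let \((f_{ij})\) be the integral matrix of \(f\) on the period
lattices. The locus where \(f\) is holomorphic is the analytic subspace
\(z'(f_{21}z+f_{22})=f_{11}z+f_{12}\) of \(\HH^2\). For a nonzero scalar
matrix this is the reduced diagonal. For a nonscalar matrix, its
restriction to \(z=z'\) is empty or a simple root of a real quadratic.
This proves the assertions about components. For \(H\) take the
rigidified norm under \(\varpi\) of a symmetric bundle on \(\cE^2\)
whose matrix is that of \((h,0)\) divided by \(M\).
\end{proof}

\subsection{Weights}\label{sec:weights}
Let \(\pi:S\to T\) be a projective abelian scheme of relative dimension
\(g\) over a smooth quasi-projective base. By \cite{DM}, \(\CH^*(S)\)
is the direct sum of subspaces of \emph{weight} \(w=0,\dots,2g\), on
which \([n]^*\) acts by \(n^w\). On a fibre power there is one weight
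for each factor, and weights add in products. We use the following
standard consequences.
\begin{itemize}
\item Pullback by the zero section kills the weights \(w\ne0\), and
\(\pi_*\) kills the weights \(w\ne2g\).
\item The zero section has weight \(2g\). Hence the small diagonal
in \(S^I\) has total weight \(2g(|I|-1)\).
\item A symmetric rigidified divisor has weight two. For an abelian
surface \(A\), the Poincar\'e class \(\cP\) on
\(A\times\widehat A\to\widehat A\) has weight one, and
\(\pi_*\cP^4=24[0]\).
\item An odd class on an elliptic scheme has weight one. Hence
\(\varepsilon\varpi^*:\CH^*(\cA^a)\to\CH^*(\cE^{2a})\) kills all weights
other than \((2,\dots,2)\).
\end{itemize}

\section{Integrals over Hilbert schemes of points}\label{sec:hilb}

\subsection{A quadratic equation}
Let \(t,b_1,b_2,\Lambda,X\) be variables, and put
\[
 b_{12}=b_1-b_2,\qquad \Bbbk=\CC[t,b_1,b_2,b_{12}^{-1}],\qquad
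 W(X)=X^2-t^2 .
\]
For \(i=1,2\) let \(w_i\) be a power series in \(X-b_i\) over a
\(\Bbbk\)-algebra. Consider series \(y_i=X-b_i+O(\Lambda)\) in which
each positive power of \(\Lambda\) has as coefficient a polynomial in
\((X-b_i)^{-1}\) without constant term. Solving order by order in
\(\Lambda\) gives a unique such pair for which
\begin{equation}\label{eq:loop}
 y_i+\frac{\Lambda w_i}{y_i\,y_{3-i}^2}
 \quad\text{has no pole at }X=b_i\qquad(i=1,2).
\end{equation}

Take \(w_1=w_2=W\) and put \(y=y_1y_2\). Multiplying \eqref{eq:loop} by
\(y_{3-i}\) shows that \(y+\Lambda W/y\) has no finite pole. Expanding
at \(X=\infty\) gives
\begin{equation}\label{eq:curve}
 y+\frac{\Lambda W}{y}=P(X):=X^2-(b_1+b_2)X+p,\qquad
 p=b_1b_2+U+\Lambda ,
\end{equation}
where \(U=\sum_i\Res_{X=b_i}y_i\). Define
\(F(b_1,b_2,\Lambda)\in\Lambda\Bbbk[[\Lambda]]\) by
\(\Lambda\partial_\Lambda F=U\). Subscripts on \(F\) and \(p\) denote
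derivatives in \(b_1,b_2\).

\subsection{Adding one point}
Let \(\pi:S\to T\) be as in Section~\ref{sec:weights} with \(g=2\), and
assume that \(\operatorname{Lie}S\) has trivial rational Chern classes.
Let \(L_1,L_2\) be line bundles on \(S\). On
\[
 \mathcal H=\coprod_{k_1,k_2\ge0}S^{[k_1]}\times_TS^{[k_2]}
\]
let \(I_1,I_2\) be the ideals of the universal subschemes \(Z_1,Z_2\).
Write \([b]\) for a trivial line with formal first Chern class \(b\).
Put
\begin{gather*}
 E_i=I_i\otimes L_i^{-1}\otimes[b_i],\qquad
 \beta_i=c_1(E_i)=b_i-c_1(L_i),\\
 E=E_1\oplus E_2,\qquad V=V_1\oplus V_2=[t]\oplus[-t],\\
 \Xi=\RHom(E_1,E_2)+\RHom(E_2,E_1)-\RHom(E,V).
\end{gather*}
Here and below \(\RHom\) is taken along the surface. Let \(\Xi^\circ\)
be the same \(K\)-theory class with both \(I_i\) replaced by \(\cO\).
The difference of the last terms is a vector bundle, so the Euler class
\(\eu(\Xi-\Xi^\circ)\) has coefficients in \(\Bbbk\). For a finite set
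\(J\) and a class \(O\) on \(\mathcal H\times_TS^J\) define
\[
 \langle O\rangle=\sum_{k_1,k_2}\Lambda^{k_1+k_2}
 \operatorname{pr}_*\bigl(\eu(\Xi-\Xi^\circ)\,O\bigr)
 \in(\CH^*(S^J)\otimes\Bbbk)[[\Lambda]].
\]
We call the elements of \(J\) \emph{marks}. A subscript \((j)\) denotes
pullback from the \(j\)-th copy of \(S\).

\begin{proposition}[Expansion in diagonals]\label{prop:hilb}
Put \(F^{[1]}=p-\Lambda\) and \(F^{[s]}=(\Lambda\partial_\Lambda)^sF\)
for \(s\ge2\). Let \(\delta_I:S\to S^I\) be the diagonal. Then
\[
 \Bigl\langle\prod_{j\in J}c_2(E)_{(j)}\Bigr\rangle
 =\exp\bigl(\pi_*F(\beta_1,\beta_2,\Lambda)\bigr)
 \sum_{J=\coprod I}\ \prod_I(\delta_I)_*F^{[|I|]}(\beta_1,\beta_2,\Lambda),
\]
where the sum runs over the partitions of \(J\).
\end{proposition}
\begin{proof}
\emph{A deformed average.}
Let \(f_i=\sum_sf_{i,s}(X-\beta_i)^s\) be two polynomials. Their
coefficients are to lie in \(\CH^*(S)\) tensored with the maximal ideal
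of a local Artin \(\CC\)-algebra. Put
\[
 m_f=\exp\sum_{i,s}s!\,\pi_*\bigl(f_{i,s}\operatorname{ch}_{s+2}
 (\cO_{Z_i})\bigr),\qquad
 \langle O\rangle_f=\frac{\langle Om_f\rangle}{\langle m_f\rangle}.
\]
Let \(y_i^f\) solve \eqref{eq:loop} with \(b_i\) replaced by
\(\beta_i\) and \(w_i=We^{f_i}\). On \(\mathcal H\times_TS\) consider
\[
 \mathsf Y_i=\sum_s(-1)^sc_s(I_i)(X-\beta_i)^{1-s}
 =X-\beta_i+\frac{c_2(I_i)}{X-\beta_i}-\cdots .
\]
We claim, for all \(T\) and \(f\), that
\begin{equation}\label{eq:claim}
 \begin{gathered}
 \langle\mathsf Y_i\rangle_f=y_i^f,\text{ and}\\
 \langle\,\cdot\,\rangle_f\text{ is multiplicative on polynomials in
 the }c_s(I_i)\text{ at one mark.}
 \end{gathered}
\end{equation}

\smallskip\noindent\emph{The recursion.}
Let \(\mathcal N\) parametrize triples \((Z_1\subset Z_1',Z_2)\) in
which the inclusion has colength one. Let \(\psi\) be the first Chern
class of the line \(I_1/I_1'\). Recording its support together with the
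smaller or the larger subscheme gives two maps
\(\mathrm{pr}_-,\mathrm{pr}_+:\mathcal N\to\mathcal H\times_TS\).
One has
\begin{equation}\label{eq:push}
 \mathrm{pr}_{-*}\psi^s=\Res_{X=\beta_1}\frac{(X-\beta_1)^s}{\mathsf Y_1},
 \qquad
 \mathrm{pr}_{+*}\psi^s=\Res_{X=\beta_1}(X-\beta_1)^s\,\mathsf Y_1 .
\end{equation}
Indeed, choose a locally free resolution
\(0\to\mathcal W\to\mathcal V\to I_1\to0\). For \(\mathrm{pr}_-\), the
scheme \(\mathcal N\) is the zero locus of \(\mathcal W\to\cO(1)\) in
the bundle of quotient lines of \(\mathcal V\). For \(\mathrm{pr}_+\),
it is the zero locus of \(\cO(-1)\to\mathcal V\) in the bundle of lines
in \(\mathcal W\). Both have the expected codimension on every fibre
over \(T\) \cite[Propositions~6.5 and~6.6]{MN}. In both cases the
displayed tautological line has class \(\psi\), because the relative
canonical class vanishes. The projective bundle formula gives
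\eqref{eq:push}.

Passing from \(Z_1\) to \(Z_1'\) removes from \(E_1\) a point sheaf with
Chern root \(X=\beta_1+\psi\). The three terms of \(\Xi\) multiply the
Euler class by \(-\mathsf Y_2(X)^{-1}\), \(\mathsf Y_2(X)^{-1}\) and
\(W(X)\). The class \(m_f\) is multiplied by \(e^{f_1(X)}\), since the
Todd class of \(S/T\) is trivial. Push
\(\psi^s\,\mathrm{pr}_+^*(\eu(\Xi-\Xi^\circ)m_f)\) to \(S\) through each
of the two maps, for every \(s\ge0\). The result, and its analogue for
\(i=2\), is that
\begin{equation}\label{eq:recursion}
 \langle\mathsf Y_i\rangle_f+\Lambda We^{f_i}
 \bigl\langle\mathsf Y_i^{-1}\mathsf Y_{3-i}^{-2}\bigr\rangle_f
 \quad\text{has no pole at }X=\beta_i .
\end{equation}

\smallskip\noindent\emph{Multiplicativity.}
Claim \eqref{eq:claim} is clear modulo \(\Lambda\). Suppose it holds
modulo \(\Lambda^k\) for all \(T,f\). Comparing \eqref{eq:recursion}
with \eqref{eq:loop} gives \(\langle\mathsf Y_i\rangle_f\equiv y_i^f\)
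modulo \(\Lambda^{k+1}\), again for all \(T,f\).

Apply this over the new base \(S\), which supplies a second mark. Let
\(\delta\) be the class of the diagonal in \(S\times_TS\). Take
\(f_i'=f_i+\delta\sum_s\gamma_{i,s}(X-\beta_i)^s\) with new nilpotent
parameters \(\gamma_{i,s}\). Then \(m_{f'}=m_fO_{(2)}\) for
\(O=\exp\sum s!\,\gamma_{i,s}\operatorname{ch}_{s+2}(\cO_{Z_i})\), so
\[
 \langle(\mathsf Y_i)_{(1)}O_{(2)}\rangle_f
 \equiv y_i^{f'}\,\langle O_{(2)}\rangle_f\pmod{\Lambda^{k+1}}.
\]
Restrict to the diagonal. There \(\delta\) becomes \(c_2(T_{S/T})=0\),
and so \(y_i^{f'}\) becomes \(y_i^f\). Thus
\(\langle\mathsf Y_iO\rangle_f\equiv y_i^f\langle O\rangle_f\).
The coefficients of the various \(O\) span the polynomials in the
\(c_s(I_i)\). This proves \eqref{eq:claim} modulo \(\Lambda^{k+1}\),
and hence to all orders.

\smallskip\noindent\emph{Inserting the marks.}
Work over the base \(S^J\), and let \(\delta_j\) be the class of the
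\(j\)-th tautological section. Take
\(f_1=f_2=\gamma:=\sum_j\gamma_j\delta_j\) with \(\gamma_j^2=0\).
In \eqref{eq:loop} this replaces \(\Lambda\) by \(\Lambda e^\gamma\).
Since \(\pi_*c_2(I_i)=k_i\), the claim gives
\[
 \Lambda\partial_\Lambda\log\langle m_f\rangle
 =\pi_*\langle c_2(I_1)+c_2(I_2)\rangle_f
 =\pi_*U(\beta_1,\beta_2,\Lambda e^\gamma).
\]
Hence \(\langle m_f\rangle=\exp\pi_*F(\beta_1,\beta_2,\Lambda e^\gamma)\).
Now \(c_2(E)=\beta_1\beta_2+c_2(I_1)+c_2(I_2)\) and
\(c_2(I_i)=\operatorname{ch}_2(\cO_{Z_i})\). Multiply by
\(\exp\pi_*(\gamma\beta_1\beta_2)\) and take the coefficient of
\(\prod_j\gamma_j\).
\end{proof}

\subsection{The Tate curve}
For \(q=e^{2\pi i\tau}\) put
\[
 \theta(s)=(e^{s/2}-e^{-s/2})\prod_{n\ge1}
 \frac{(1-q^ne^s)(1-q^ne^{-s})}{(1-q^n)^2},\qquad \zeta=\theta'/\theta .
\]
Let \(\wp,g_2,g_3\) be the Weierstrass data of the lattice
\(2\pi i(\ZZ+\ZZ\tau)\), and let \(\eta\) be the Dedekind function.
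Put \(R=P^2-4\Lambda W\), and define \(R_2,R_3,R_4\) by
\begin{equation}\label{eq:quartic}
 R\bigl(X+\tfrac12(b_1+b_2)\bigr)=X^4+R_2X^2+R_3X+R_4 .
\end{equation}
Finally set
\begin{equation}\label{eq:uv}
 \lambda=p_2-p_1,\qquad
 u=\frac{\Lambda W(b_1)}{b_{12}^4}\,e^{F_{12}-F_{11}},\qquad
 v=\frac{\Lambda W(b_2)}{b_{12}^4}\,e^{F_{12}-F_{22}} .
\end{equation}

\begin{proposition}[Uniformization]\label{prop:tate}
These series converge when \((b_1/t,b_2/t,\Lambda/t^2)\) is near
\((1,-1,0)\). Put \(q=uv\) and \(e^\sigma=u\). Then
\begin{gather}
 b_{12}^{-2}e^{F_{12}}=u\,\theta(\sigma)^2/\lambda^2,\label{eq:prime}\\
 R_2=-6\lambda^2\wp(\sigma),\quad R_3=-4\lambda^3\wp'(\sigma),\quad
 R_4=\lambda^4\bigl(g_2-3\wp(\sigma)^2\bigr),\label{eq:R}\\
 \lambda^{-8}\Lambda^2\,t\,db_1\,db_2\,dt\,\frac{d\Lambda}{\Lambda}
 =c\,\eta^{24}\,\frac{du}u\,\frac{dv}v\,\frac{d\lambda}\lambda\,
 \frac{d\Lambda}{\Lambda},\label{eq:jacobian}
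\end{gather}
where \(c\) is a nonzero constant.
\end{proposition}
\begin{proof}
\emph{Convergence.}
Everything is homogeneous when \(t,b_i\) have degree one and \(\Lambda\)
has degree two. We may thus fix \(t\ne0\) until the last step. Let
\(\mathsf A_1,\mathsf A_2\) be the circles of radius \(|t|/2\) about
\(t,-t\). We have \(y=(P+\sqrt R)/2\). The form of the \(y_i\) gives,
in each order of \(\Lambda\),
\begin{equation}\label{eq:periods}
 b_i=\frac1{2\pi i}\oint_{\mathsf A_i}X\,d\log y .
\end{equation}
The integrals are holomorphic in \((P,\Lambda)\) near \((W,0)\), and at
\(\Lambda=0\) they are the roots of \(P\). The implicit function theorem
gives convergence.

\smallskip\noindent\emph{The curve.}
It suffices to prove the identities when \(W(b_1)W(b_2)\ne0\) and
\(\Lambda\ne0\) is small. Then \(\sqrt R\) defines a curve of genus one.
Let \(\infty_\pm\) be its points where \(\sqrt R\sim\pm X^2\). Consider
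\begin{align*}
 \omega_i&=-\partial_{b_i}\log y\,dX=(X-p_i)\frac{dX}{\sqrt R}
 \qquad(i=1,2),\\
 \omega_0&=\bigl(\Lambda\partial_\Lambda\log y-\tfrac12\bigr)dX
 =\bigl(\Lambda\partial_\Lambda p-\tfrac12P\bigr)\frac{dX}{\sqrt R}.
\end{align*}
By \eqref{eq:periods}, the periods of \(\omega_0,\omega_1,\omega_2\) on
\(\mathsf A_1\) are \(0,2\pi i,0\). At fixed \(X\) one has
\begin{equation}\label{eq:compatible}
 \Lambda\partial_\Lambda\omega_i=-\partial_{b_i}\omega_0 .
\end{equation}

Uniformize by \(ds=\omega_1-\omega_2=\lambda\,dX/\sqrt R\), with \(s=0\)
at \(\infty_+\). Passing through the cut near \(b_1\) reaches
\(\infty_-\) at some \(s=\sigma_1\). Passing through the cut near
\(b_2\) reaches it at some \(s=-\sigma_2\). The period lattice is
generated by \(2\pi i\) and \(\sigma_1+\sigma_2\). For the moment
\(\theta,\zeta,\wp\) refer to \(q=e^{\sigma_1+\sigma_2}\).

Let \(\Lambda\to0\). Away from the cuts on the plus sheet, \(e^s\) tends
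to \((X-b_1)/(X-b_2)\). The branch points near \(b_1\) are
\(b_1\pm\epsilon+O(\Lambda)\), where
\(\epsilon^2=4\Lambda W(b_1)/b_{12}^2\). The integral of \(ds\) from one
of them to \(\infty_+\) is therefore \(\log(2b_{12}/\epsilon)+o(1)\)
modulo \(\pi i\). The other cut is symmetric, so
\begin{equation}\label{eq:limit}
 \lambda\to b_{12},\qquad e^{\sigma_i}\sim\Lambda W(b_i)/b_{12}^4 .
\end{equation}

\smallskip\noindent\emph{The three differentials.}
We have \(X\sim-\lambda/s\) at \(\infty_+\) and
\(X\sim\lambda/(s-\sigma_1)\) at \(\infty_-\). The form
\(\omega_0\pm\frac12dX\) is regular at \(\infty_\pm\).
On \(\mathsf A_1\) we have \(|e^{\sigma_1}|<|e^s|<1\), so
\(\theta(s-\sigma_1)/\theta(s)\) winds once there. Comparing polar parts
and \(\mathsf A_1\)-periods gives
\[
 \omega_1=d\log\frac{\theta(s-\sigma_1)}{\theta(s)},\qquad
 \omega_0=\frac\lambda2\,d\bigl(\zeta(s)+\zeta(s-\sigma_1)\bigr).
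\]
The first equality says that
\(X=p_1+\lambda(\zeta(s-\sigma_1)-\zeta(s))\). Integrating \(ds\) near
\(\infty_+\) gives \(X=-\lambda/s+\frac12(b_1+b_2)+O(s)\). Hence
\begin{equation}\label{eq:constant}
 p_1-\lambda\zeta(\sigma_1)=\tfrac12(b_1+b_2).
\end{equation}

Integrate through the first cut, from the point \(X=X_0\) on the minus
sheet to the same point on the plus sheet. As \(X_0\to\infty\), the
explicit primitives give
\begin{gather*}
 \int\omega_0+X_0\to p_1-2\lambda\zeta(\sigma_1)=b_1+b_2-p_1,\\
 \int\omega_i-2\log X_0\to\Pi_i,\qquad
 e^{\Pi_1}=\theta(\sigma_1)^2/\lambda^2,\quad\Pi_2=\Pi_1+\sigma_1 .
\end{gather*}
The convergence is locally uniform in the parameters. By
\eqref{eq:compatible}, \(\Lambda\partial_\Lambda\Pi_i=p_{1i}-1\).
With \eqref{eq:curve} this reads
\[
 \Lambda\partial_\Lambda(\Pi_1-F_{11})=-1,\qquad
 \Lambda\partial_\Lambda(\Pi_2-F_{12})=0 .
\]
Thus \(e^{\sigma_1}/u\) and \(b_{12}^2e^{\Pi_2-F_{12}}\) do not depend
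on \(\Lambda\). Both tend to \(1\) by \eqref{eq:limit}. So
\(e^{\sigma_1}=u\), and by symmetry \(e^{\sigma_2}=v\). This identifies
\(q\) with \(uv\) and proves \eqref{eq:prime}.

By \eqref{eq:constant}, \(X-\frac12(b_1+b_2)=\lambda g(s)\) with
\(g(s)=\zeta(s-\sigma)-\zeta(s)+\zeta(\sigma)\). Also
\(\sqrt R=\lambda^2g'(s)\). Comparing Laurent expansions at \(s=0\)
gives the classical identity
\[
 g'^2=g^4-6\wp(\sigma)g^2-4\wp'(\sigma)g+g_2-3\wp(\sigma)^2,
\]
which is \eqref{eq:R}.

\smallskip\noindent\emph{The Jacobian.}
Let \(t\) vary and work modulo \(d\Lambda\). With \(b=b_1+b_2\) and
\(\tilde p=p-b^2/4\) we have
\[
 R_2=2\tilde p-4\Lambda,\qquad R_3=-4\Lambda b,\qquad
 R_4=\tilde p^2-\Lambda b^2+4\Lambda t^2 .
\]
Since \(db\,d\tilde p=\lambda\,db_1db_2\), this gives
\(dR_2dR_3dR_4=\pm64\Lambda^2\lambda t\,db_1db_2dt\).
By \eqref{eq:R} and \(\wp'^2=4\wp^3-g_2\wp-g_3\), the same form is a
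nonzero constant times
\[
 \frac{d(\lambda^2\wp)\,d(\lambda^4g_2)\,d(\lambda^6g_3)}{\lambda^3\wp'}.
\]
The product of the last two differentials is a nonzero multiple of
\(\lambda^{10}\eta^{24}\,d\tau\,d\lambda/\lambda\), because
\(2g_2\,dg_3-3g_3\,dg_2\) is a nonzero multiple of \(\eta^{24}d\tau\).
Modulo \(d\tau\) and \(d\lambda\), the remaining factor is
\(d\sigma/\lambda\). This proves \eqref{eq:jacobian}.
\end{proof}

\section{Localization on the Quot scheme}\label{sec:quot}

Fix \(h\in K\) with \(h_0\ne0\), \(h_2>0\) and \(\ell:=Q(h)>0\).
Let \(H\) be the ample bundle given by Lemma~\ref{lem:ns}. Let \(G\) be
a polynomial in \(\wp(\sigma),\wp'(\sigma),g_2\), homogeneous of degree
\(2\ell-a-12\) when these have degrees \(2,3,4\). Then
\begin{equation}\label{eq:phi}
 \varphi(\tau,\sigma)=\eta^{24}\,\theta(\sigma)^{2\ell}\,G
 =\sum_{n,\varrho}c_\varphi(n,\varrho)\,q^ne^{\varrho\sigma}
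\end{equation}
is a weak Jacobi form of weight \(-a\) and index \(\ell\) that vanishes
at \(\sigma=0\). Put \(u=e^\sigma\) and \(v=q/u\). The product for
\(\theta\) and the series for \(\wp\) show that \(u^\ell\varphi\) is a
convergent power series in \(u,v\), divisible by \(uv\).

\begin{theorem}[Relations from Jacobi forms]\label{thm:relation}
In \(\CH^\kappa(\cE^{2a})\) one has the finite relation
\[
 \sum_{\substack{x\in\Gamma(M)\backslash K^\sharp\\Q(x)>0}}\
 \sum_{\substack{\alpha\in x+K\\0\le\alpha_2<h_2}}
 c_\varphi\bigl(Q(\alpha)-Q(x),-(\alpha,h)\bigr)\,Z(x)=0 .
\]
\end{theorem}

To interpret the sum, put \(C_2=(\alpha,x)\), \(C_1=H-C_2\) and
\(n_i=C_i^2/2\). The displayed coefficient is that of \(u^{n_1}v^{n_2}\)
in \(u^\ell\varphi\). It vanishes unless \(n_1,n_2>0\). By
Lemma~\ref{lem:ns}, the sum therefore runs over the points \(z\in Y\)
and the splittings \(H=C_1+C_2\) on \(\cA_z\) into ample classes with
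\(x\ne0\). There are finitely many of these, since \(\alpha\) and
\(h-\alpha\) lie in the same positive cone and \(Q(x)<Q(\alpha)\).

\subsection{An equivariant class}
Let \(\mathbb G_m\) act on \(V=\cO^2\) with Chern roots \(t,-t\). Let
\(\mathsf Q_n\) parametrize the rank-two subsheaves \(E\subset V\) on
the fibres of \(\cA_B/B\) with \(c_2(E)=n\) and \(\det E^{-1}\in\Pic^H\).
It is open and closed in a relative Quot scheme. By
Lemma~\ref{lem:ns}(3) it is projective over \(Y\).

The quotient \(V/E\) is torsion, so
\(\Ext^2(E,V/E)=\Hom(V/E,E)^\vee=0\). The standard equivariant
obstruction theory relative to \(B\) is therefore perfect
\cite[Lemma~1]{MOP}. The associated absolute theory has virtual tangent
class
\begin{equation}\label{eq:tangent}
 T_B+\RHom(E,V)-\RHom(E,E).
\end{equation}

Let \(\mathsf c=c_2(E)\) be the equivariant Chern class of the universal
subsheaf on \(\mathsf Q_n\times_Y\cA\). We use three classes on
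\(\mathsf Q_n\).
\begin{itemize}
\item \(\mathsf D\) is the pullback of the class of the section \(H\)
of \(\Pic^H\). It fixes the determinant.
\item \(\mathsf O=\pi_*\bigl((\mathsf c-[-1]^*\mathsf c)^4\bigr)\).
It will remove the remaining Picard factor from the fixed loci.
\item \(\mathsf G\) is obtained from \(G\) as follows. By \eqref{eq:R},
\(\lambda^{2\ell-a-12}G\) is a polynomial in \(R_2,R_3,R_4\). It is
therefore a polynomial in \(b_1+b_2\), \(p-\Lambda\), \(t\) and
\(\Lambda\). Substitute \(0^*c_1(E)\) for \(b_1+b_2\) and
\(0^*\mathsf c\) for \(p-\Lambda\).
\end{itemize}
Pull the virtual class back to \(\mathsf Q_n\times_Y\cA^a\), push
forward to \(\cA^a\), and form
\begin{equation}\label{eq:omega}
 \Omega=\sum_n\Lambda^n\,\varepsilon\varpi^*\operatorname{pr}_*
 \bigl(\mathsf D\,\mathsf O\,\mathsf G\,
 \mathsf c_{(1)}\cdots\mathsf c_{(a)}\cap[\mathsf Q_n]^{\rm vir}\bigr)
 \ \in\ \CH^*(\cE^{2a})[t][[\Lambda]].
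\end{equation}
No negative power of \(t\) occurs. Theorem~\ref{thm:relation} will be
the statement that the coefficient of \(t^{-2}\Lambda^{\ell-2}\) is zero.

We use two general theorems. Virtual localization \cite{GP} writes a
virtual class as the sum of the virtual classes of the fixed loci, each
divided by the Euler class of the moving part of the tangent class.
Siebert's formula \cite[Theorem~4.6]{Siebert} shows that the virtual
class of a quasi-projective scheme depends only on the scheme and on
the rank and Chern classes of its virtual tangent class.

\subsection{The fixed loci}
A fixed subsheaf is a sum \(E_1\oplus E_2\) with \(E_i\subset V_i\).
A flat family of torsion-free sheaves of rank one is the product of its
determinant and a flat family of ideals of points. The fixed scheme thus
parametrizes
\begin{itemize}
\item rigidified line bundles \(L_1,L_2\) with \(L_1\otimes L_2\in\Pic^H\);
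\item ideals \(I_1,I_2\) of finite colengths \(k_1,k_2\);
\item a line in \(\Hom(I_i\otimes L_i^{-1},\cO)\) for each \(i\).
\end{itemize}
Let \(C_i\) be the class of \(L_i\). It is effective or zero, and
\(n=C_1C_2+k_1+k_2\). The pairs \((L_1,L_2)\) form the scheme
\(\Pic(\cA/Y)\times_Y\Pic^H\). By Lemma~\ref{lem:ns}, each of its
components \(\mathsf P\) is smooth, either over a CM point or over \(Y\).

Suppose first that neither \(E_i\) equals \(V_i\). By Serre duality,
\(\Ext^2(I_i\otimes L_i^{-1},\cO)\) vanishes at every point of the
product \(\mathcal H\) of Hilbert schemes over \(\mathsf P\).
So \(\RHom(I_i\otimes L_i^{-1},\cO)\) is represented by a map of vector
bundles \(\mathcal K_i^0\to\mathcal K_i^1\). The fixed locus is the zero
scheme of the two maps \(\cO(-1)\to\mathcal K_i^1\) in the smooth scheme
\(\mathbb P(\mathcal K_1^0)\times_{\mathcal H}\mathbb P(\mathcal K_2^0)\).
If \(E_i=V_i\), the same description holds with only the other index,
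over \(\Pic^H\).

\begin{lemma}[Virtual classes of the fixed loci]\label{lem:fixed}
If \(\mathsf P\) lies over a CM point, or if some \(E_i=V_i\), then the
virtual class of the fixed locus is the localized Euler class of this
zero scheme. In all other cases it vanishes.
\end{lemma}
\begin{proof}
We have \(-\RHom(E_i,E_i)=T_i-\cO+R^1\pi_*\cO-R^2\pi_*\cO\), where
\(T_i\) is the relative tangent bundle of the \(i\)-th Hilbert scheme.
Suppose neither \(E_i\) equals \(V_i\). The fixed part of
\eqref{eq:tangent}, minus the virtual tangent class of the zero scheme,
is then
\[
 T_B+2R^1\pi_*\cO-2R^2\pi_*\cO-T_{\mathsf P}.
\]
It has trivial rational Chern classes. Its rank is \(0\) over a CM point
and \(-1\) over \(Y\). In the first case Siebert's formula identifies the
two classes. In the second it identifies the fixed virtual class with
that of the zero scheme with one trivial obstruction line added, and
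that class is zero. If \(E_i=V_i\), the difference is
\(T_B+R^1\pi_*\cO-R^2\pi_*\cO-T_{\Pic^H}\). This has rank zero and
trivial rational Chern classes.
\end{proof}

On the fixed locus \(E_i=I_i\otimes L_i^{-1}\otimes[b_i]\), where \(b_i\)
is the first Chern class of \(V_i\otimes\cO(-1)\). Thus \(t-b_1\) and
\(-t-b_2\) are the two hyperplane classes. By the projective bundle
formula, pushing forward from the zero scheme to \(\mathcal H\) amounts
to dividing by \(\prod_i\eu\RHom(E_i,V_i)\) and applying
\(\Res_{b_1=t}\Res_{b_2=-t}\). Together with the moving part of
\eqref{eq:tangent}, these factors give exactly \(\eu(\Xi)\).

The class \(\mathsf D\) cuts \(\mathsf P\) down to the locus \(T\) where
\(L_1\otimes L_2=H\). Over a CM point \(z\) we have
\(T=\widehat\cA_z\). Taking symmetric representatives of the \(C_i\),
we get
\begin{equation}\label{eq:beta}
 \beta_1=b_1-C_1-\cP,\qquad \beta_2=b_2-C_2+\cP .
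\end{equation}
After summation over \(k_1,k_2\), the splitting \((C_1,C_2)\) contributes
to \(\Omega\) the pushforward from \(\cE_z^{2a}\) of
\begin{equation}\label{eq:contribution}
 \Res_{b_1=t}\,\Res_{b_2=-t}\ \Lambda^{C_1C_2}\int_T\eu(\Xi^\circ)\,\Sigma,
 \qquad
 \Sigma=\varepsilon\varpi^*\bigl\langle\mathsf O\,\mathsf G\,
 \mathsf c_{(1)}\cdots\mathsf c_{(a)}\bigr\rangle .
\end{equation}

For the loci with \(E_2=V_2\) we have \(T=Y\), \(L_1=H\), \(L_2=\cO\)
and \(b_2=-t\). Their contribution is a residue in \(b_1\) of a class
from \(Y\) times the part of \(\Sigma\) with \(k_2=0\). This part is all
of \(\Sigma\). Indeed, for \(k_2>0\) the class \(\eu(\Xi-\Xi^\circ)\) is
divisible by the top Chern class of \(\pi_*\cO_{Z_2}\), and this bundle
has a nowhere vanishing section. The loci with \(E_1=V_1\) are
symmetric.

\subsection{The contribution of a splitting}
\begin{lemma}[Evaluation of the insertions]\label{lem:insertions}
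On the loci with \(E_i=V_i\) one has \(\Sigma=0\). For a splitting with
\(C_2=(\alpha,x)\) and \(x\ne0\), put \(n_i=C_i^2/2\) and \(\nu=C_1C_2\).
Then, with a sign depending only on \(a\),
\[
 \Sigma=\pm384\,e^{n_1F_{11}+\nu F_{12}+n_2F_{22}}\,\lambda^{2\ell-8}\,G
 \cdot[0_T]\times\varepsilon(D_x^{\boxtimes a}).
\]
\end{lemma}
\begin{proof}
Give every factor \(\mathsf c\) in \(\Sigma\) its own mark, and apply
Proposition~\ref{prop:hilb}. By Section~\ref{sec:weights}, only one
weight matters at each mark.
\begin{itemize}
\item The marks in \(\mathsf G\) are restricted to the origin, so they
have weight zero.
\item The four marks in \(\mathsf O\) have odd weights with sum four,
so each has weight one.
\item The \(a\) remaining marks have weight two.
\end{itemize}
The term of a block \(I\) has total weight at least \(4(|I|-1)\).
A block that contributes is therefore a singleton, or a pair of the last
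\(a\) marks. A pair contributes a scalar multiple of the diagonal class.

For a singleton we need the components of
\(p(\beta_1,\beta_2,\Lambda)-\Lambda\). By \eqref{eq:beta} and
\(C_2=H-C_1\), its components of weights \(0,1,2\) are
\[
 p-\Lambda,\qquad\lambda\cP,\qquad\lambda C_1-p_2H\pmod{\cP^2}.
\]
If some \(E_i=V_i\), the \(\beta_i\) have no term of weight one, and so
\(\Sigma=0\).

Over a CM point, \(\mathsf G\) contributes \(\lambda^{2\ell-a-12}G\) and
\(\mathsf O\) contributes \(\pi_*(2\lambda\cP)^4=384\lambda^4[0_T]\).
We may therefore put \(\cP=0\) in all other factors. Taylor's formula
then gives
\(\pi_*F(\beta_1,\beta_2,\Lambda)=n_1F_{11}+\nu F_{12}+n_2F_{22}\).

It remains to apply \(\varepsilon\varpi^*\). Torsion points are
rationally equivalent to the origin, so the diagonal of \(\cA_z\) pulls
back to \(M\) times the diagonal of \(\cE_z^2\). This class is fixed by
the transposition of the first coordinates of the two copies. Hence
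\(\varepsilon\) kills every term containing a pair. Likewise, the two
axes and the diagonal inside one copy of \(\cE_z^2\) are each fixed by
an inversion or a transposition. By Lemma~\ref{lem:ns}(1), the last
\(a\) marks contribute \(\pm\lambda^a\varepsilon(D_x^{\boxtimes a})\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relation}]
By Lemmas~\ref{lem:fixed} and~\ref{lem:insertions}, only the splittings
with \(x\ne0\) contribute to \(\Omega\). At the origin of \(T\),
Riemann--Roch gives
\[
 \eu(\Xi^\circ)=(-b_{12}^2)^{n_1+n_2-\nu}\,W(b_1)^{-n_1}W(b_2)^{-n_2}.
\]
Since \(n_1+n_2+\nu=\ell\), formulas \eqref{eq:uv} and \eqref{eq:prime}
give
\[
 \Lambda^\nu\eu(\Xi^\circ)\,e^{n_1F_{11}+\nu F_{12}+n_2F_{22}}
 =\Bigl(-\frac{\Lambda\,u\,\theta(\sigma)^2}{\lambda^2}\Bigr)^{\ell}
 u^{-n_1}v^{-n_2}.
\]
Take the coefficient of \(t^{-2}\Lambda^{\ell-2}\) in
\eqref{eq:contribution}. Up to a nonzero constant common to all
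splittings, the result is \(Z(x)\) times
\[
 \oint\frac{(u\theta^2)^\ell G}{u^{n_1}v^{n_2}}\,
 \lambda^{-8}\Lambda^2t\,db_1\,db_2\,dt\,\frac{d\Lambda}\Lambda
 =c\oint\frac{u^\ell\varphi}{u^{n_1}v^{n_2}}\,
 \frac{du}u\,\frac{dv}v\,\frac{d\lambda}\lambda\,\frac{d\Lambda}\Lambda .
\]
The equality is \eqref{eq:jacobian}. The cycle of integration is the
torus on which \(|t|=1\) and the three quantities \(b_1/t-1\),
\(b_2/t+1\), \(\Lambda/t^2\) have small fixed absolute values.

Up to invertible power series in these three quantities, the functions
\(u,v,\lambda\) are
\[
 (\Lambda/t^2)(b_1/t-1),\qquad(\Lambda/t^2)(b_2/t+1),\qquad t .
\]
The image of the torus in the coordinates \((u,v,\lambda,\Lambda)\) is
therefore homotopic, up to a fixed orientation, to a product of circles
with \(|u|,|v|\) small. So the integral is a fixed nonzero multiple of
the coefficient of \(u^{n_1}v^{n_2}\) in \(u^\ell\varphi\). The sum of
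all contributions is zero by \eqref{eq:omega}.
\end{proof}

\section{Jacobi forms at torsion points}\label{sec:jacobi}

No more geometry is needed. The space of cusp forms has finite
dimension, so it suffices to prove Theorem~\ref{thm:full} after applying
a linear functional to the Chow group. From now on \(\Phi\) is a formal
series with values in \(\CC[K^\sharp/K]\). Its exponents are positive,
and it has the required behaviour under \(\tau\mapsto\tau+1\).
It satisfies \(\Phi_{-\mu}=(-1)^a\Phi_\mu\) and the relations of
Theorem~\ref{thm:relation}. Write \(\be(s)=e^{2\pi is}\), use a dot for
the bilinear pairing of components, and write \(\CT\) for the constant
term in \(q\).

\subsection{Modular families}
Put \(m=M(M+1)\). For nonzero \(j=(j_1,j_2)\in(\ZZ/m)^2\) put
\(\sigma_j=2\pi i(j_1\tau+j_2)/m\). A \emph{family of weight \(k\)} is a
tuple \((g_j)_{j\ne0}\) of functions, holomorphic on \(\HH\) and
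meromorphic at infinity, with \(g_j|_k\gamma=g_{j\gamma}\) for all
\(\gamma\in\mathrm{SL}_2(\ZZ)\). The values at \(\sigma_j\) of a
homogeneous polynomial in \(\wp,\wp',g_2\) form a family. So do the
powers of Klein forms
\[
 \mathfrak k_j=\be\bigl((j_1^2\tau+j_1j_2)/m\bigr)\,\theta(\sigma_j)^{2m},
\]
because \(\theta^{2m}\) is a Jacobi form of weight \(-2m\) and index
\(m\). This family has weight \(-2m\) and no zeros in \(\HH\).
For \(0\le j_1<m\) its order at infinity is \(-j_1(m-j_1)/m\).

Define vectors in \(\CC[K^\sharp/K]\) by
\[
 \vartheta_j=\theta(\sigma_j)^{-2M}\sum_{\alpha_0\in\ZZ}\
 \sum_{\alpha_1\bmod M}q^{\alpha_0^2/4M}e^{\alpha_0\sigma_j}\,
 \be(j_2\alpha_1/M)\,\fe_{[\alpha_0,\alpha_1,j_1]} .
\]

\begin{lemma}[Theta vectors]\label{lem:theta}
For the action of weight \(2M+\frac12\) and type \(\bar\rho_K\) one has
\(\vartheta_j|\gamma=\vartheta_{j\gamma}\). At every point of \(\HH\),
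the \(\vartheta_j\) with \(j_1\ne0\) and \(j_2\ne0\) span
\(\CC[K^\sharp/K]\).
\end{lemma}
\begin{proof}
The form \(-Q=\alpha_0^2/4M-\alpha_1\alpha_2/M\) splits \(K^\sharp/K\)
as \(\ZZ/2M\oplus(\ZZ/M)^2\). Accordingly \(\vartheta_j\) is a tensor
product.

The first factor is the vector of Jacobi theta functions of index \(M\)
\cite[\S5]{EZ}, divided by \(\theta^{2M}\). It is elliptic and has weight
\(2M+\frac12\) for the Weil representation of \(\alpha_0^2/4M\).
The second factor is
\(\mathfrak v_j=\sum_{\alpha_1}\be(j_2\alpha_1/M)\fe_{(\alpha_1,j_1)}\).
In the Weil representation of \(-\alpha_1\alpha_2/M\), the generators
\(\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\) and
\(\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\) send
\(\mathfrak v_j\) to \(\mathfrak v_{(j_1,j_2-j_1)}\) and
\(\mathfrak v_{(-j_2,j_1)}\). So \(\gamma^{-1}\) sends \(\mathfrak v_j\)
to \(\mathfrak v_{j\gamma}\). This proves the transformation law.

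The \(\mathfrak v_j\), for \(j\) modulo \(M\), are a basis of the second
factor. Each class modulo \(M\) contains at least \(M^2>2M\) indices with
both coordinates nonzero. The \(2M\) theta functions are independent,
and a nonzero combination of them has only \(2M\) zeros on the elliptic
curve. Hence the first factors span within each class.
\end{proof}

Consider the formal Laurent series \(\Psi_j=\vartheta_j\cdot\Phi\), and
put \(k=a+2M+2\). This is the weight they should have.

\begin{lemma}[The relations as constant terms]\label{lem:ct}
There is an integer \(n_0\) with the following property. Let \(g\) be a
family of weight \(2-k\) with \(g_j=O(q^{n_0})\) whenever \(j_1=0\).
Then \(\CT\sum_jg_j\Psi_j=0\).
\end{lemma}
\begin{proof}
\emph{Families coming from Jacobi forms.}
For a large integer \(d\) take \(h=[-2M,Md,m]\). Then \(\ell=md-M\) and
\((\alpha,h)=\alpha_0+\alpha_1m/M+\alpha_2d\). With \(G\) and
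\(\varphi\) as in \eqref{eq:phi}, put
\begin{equation}\label{eq:g}
 g_j=\mathfrak k_j^{\,d}\,\eta^{24}\,G(\sigma_j).
\end{equation}
This family has weight \(2-k\). The product \(g_j\vartheta_j\) equals
\[
 \sum_{n,\varrho,\alpha_0,\alpha_1}c_\varphi(n,\varrho)\,
 q^{\,n+\alpha_0^2/4M+j_1s/m}\,
 \be\Bigl(\frac{j_2(s+\alpha_1m/M)}m\Bigr)\,\fe_{[\alpha_0,\alpha_1,j_1]},
\]
where \(s=\varrho+\alpha_0+dj_1\). For \(j=0\) this expression is zero,
since \(\varphi(\tau,0)=0\).

Summation over \(j_2\) imposes \(s+\alpha_1m/M\equiv0\bmod m\). Exactly
one integer \(\alpha_1\) in the given class modulo \(M\) turns this
congruence into an equality. With \(\alpha_2=j_1\), the equality says
\(\varrho=-(\alpha,h)\). Therefore
\[
 \sum_jg_j\vartheta_j=m\sum_{\substack{\alpha\in K^\sharp\\0\le\alpha_2<m}}
 \sum_nc_\varphi\bigl(n,-(\alpha,h)\bigr)\,q^{\,n-Q(\alpha)}\,\fe_\alpha .
\]
By Theorem~\ref{thm:relation}, its product with \(\Phi\) has constant
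term zero.

\smallskip\noindent\emph{Interpolation.}
The ring \(\CC[\wp,\wp',g_2]\) contains \(g_3\) and \(\eta^{24}\).
After inverting \(\eta^{24}\), it is the coordinate ring of the universal
smooth affine Weierstrass curve. The nonzero \(m\)-torsion points form a
closed subscheme, whose coordinate ring is the graded ring of all
families. So every family is a polynomial in \(\wp,\wp',g_2\) divided by
a power of \(\eta^{24}\).

The families holomorphic at infinity form a finitely generated module
over \(\CC[g_2,g_3]\). Hence a single power \(\eta^{24(n_0-1)}\) makes
all of them polynomial. Let \(g\) be as in the statement. For \(d\)
large, \(g\,\mathfrak k^{-d}\eta^{-24n_0}\) is holomorphic at infinity,
by the formula for the order of \(\mathfrak k_j\). Thus
\(g\,\mathfrak k^{-d}\eta^{-24}\) is a homogeneous polynomial \(G\), and
\(g\) has the form \eqref{eq:g}.
\end{proof}

\subsection{Recovering the vector-valued form}
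We use Serre duality in the following form. Let \((\Psi_j')\) be a tuple
of formal Laurent series in \(q^{1/m}\) that obeys the transformation
law of a family of weight \(k\) under the group
\(\Gamma_\infty=\{\pm\left(\begin{smallmatrix}1&*\\0&1
\end{smallmatrix}\right)\}\). If \(\CT\sum_jg_j\Psi'_j=0\) for every
family \(g\) of weight \(2-k\), then \(\Psi'\) is the expansion of a
family of weight \(k\). This is \cite[Theorem~3.1]{Borcherds} for the
permutation representation on the indices \(j\), applied after clearing
poles by a power of \(\eta^{24}\).

\begin{proof}[Proof of Theorem~\ref{thm:full}]
\emph{The series with \(j_1\ne0\) are modular.}
By Lemma~\ref{lem:ct}, the functional \(g\mapsto\CT\sum_jg_j\Psi_j\)
depends only on the terms of exponent less than \(n_0\) in the \(g_j\)
with \(j_1=0\). Extend it linearly to all tuples of such Laurent
polynomials. Any functional on those tuples is the constant-term pairing
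with some tuple of formal Laurent series.

We can therefore alter the \(\Psi_j\) with \(j_1=0\) so that the new
tuple annihilates every family of weight \(2-k\). Average this tuple over
\(\Gamma_\infty\), which acts through a finite quotient and preserves the
pairing. The entries with \(j_1\ne0\) do not change, since they already
transform correctly under \(\Gamma_\infty\). By duality there is a family
\(\Psi'\) of weight \(k\) with
\begin{equation}\label{eq:final}
 \vartheta_j\cdot\Phi=\Psi'_j\qquad\text{whenever }j_1\ne0 .
\end{equation}

\smallskip\noindent\emph{Holomorphy.}
Given \(\tau_0\in\HH\), Lemma~\ref{lem:theta} provides indices with
\(j_1\ne0\) for which the \(\vartheta_j(\tau_0)\) form a basis. Solve the
corresponding equations \eqref{eq:final} by Cramer's rule. This shows
that \(\Phi\) converges near infinity and continues meromorphically to
\(\HH\), with no pole at \(\tau_0\). As \(\tau_0\) is arbitrary, \(\Phi\)
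is holomorphic.

\smallskip\noindent\emph{The transformation law.}
Let \(\gamma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\),
acting on \(\Phi\) with weight \(\kappa+\frac12\) and type \(\rho_K\).
It permutes the indices with both coordinates nonzero. For such an index,
\[
 \vartheta_{j\gamma}\cdot(\Phi|\gamma)=(\vartheta_j\cdot\Phi)|_k\gamma
 =\Psi'_{j\gamma}=\vartheta_{j\gamma}\cdot\Phi .
\]
These vectors span at every point, so \(\Phi|\gamma=\Phi\). The series is
also invariant under translation, and all its exponents are positive.
It is therefore a cusp form.
\end{proof}

\section*{AI Use Declaration}
This paper was written by an AI system.

\begin{thebibliography}{99}

\bibitem{AE} C.~Alfes and S.~Ehlen,
\emph{Twisted traces of CM values of weak Maass forms},
J. Number Theory \textbf{133} (2013).

\bibitem{Borcherds} R.~Borcherds,
\emph{The Gross--Kohnen--Zagier theorem in higher dimensions},
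Duke Math. J. \textbf{97} (1999).

\bibitem{BF} J.~H. Bruinier and J.~Funke,
\emph{On two geometric theta lifts},
Duke Math. J. \textbf{125} (2004).

\bibitem{BO} J.~H. Bruinier and K.~Ono,
\emph{Heegner divisors, \(L\)-functions and harmonic weak Maass forms},
Ann. of Math. \textbf{172} (2010).

\bibitem{BY} J.~H. Bruinier and T.~Yang,
\emph{Faltings heights of CM cycles and derivatives of \(L\)-functions},
Invent. Math. \textbf{177} (2009).

\bibitem{DM} C.~Deninger and J.~Murre,
\emph{Motivic decomposition of abelian schemes and the Fourier transform},
J. Reine Angew. Math. \textbf{422} (1991).

\bibitem{Du} T.~Du,
\emph{Modularity of Heegner cycles and arithmetic inner products on
Kuga--Sato varieties}, arXiv:2611.31153.

\bibitem{DuPeng} T.~Du and Z.~Peng,
\emph{On the central derivatives of \(L\)-functions and modularity of
Heegner cycles}, arXiv:2603.15795.

\bibitem{EZ} M.~Eichler and D.~Zagier,
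\emph{The theory of Jacobi forms}, Birkh\"auser, 1985.

\bibitem{EGL} G.~Ellingsrud, L.~G\"ottsche and M.~Lehn,
\emph{On the cobordism class of the Hilbert scheme of a surface},
J. Algebraic Geom. \textbf{10} (2001).

\bibitem{GNY} L.~G\"ottsche, H.~Nakajima and K.~Yoshioka,
\emph{Instanton counting and Donaldson invariants},
J. Differential Geom. \textbf{80} (2008).

\bibitem{GP} T.~Graber and R.~Pandharipande,
\emph{Localization of virtual classes},
Invent. Math. \textbf{135} (1999).

\bibitem{GKZ} B.~Gross, W.~Kohnen and D.~Zagier,
\emph{Heegner points and derivatives of \(L\)-series. II},
Math. Ann. \textbf{278} (1987).

\bibitem{MOP} A.~Marian, D.~Oprea and R.~Pandharipande,
\emph{Segre classes and Hilbert schemes of points},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017); arXiv:1507.00688.

\bibitem{MN} D.~Maulik and A.~Negu\c{t},
\emph{Lehn's formula in Chow and conjectures of Beauville and Voisin},
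J. Inst. Math. Jussieu \textbf{21} (2022); numbering as in
arXiv:1904.05262.

\bibitem{Nekrasov} N.~Nekrasov,
\emph{BPS/CFT correspondence: non-perturbative Dyson--Schwinger equations
and \(qq\)-characters}, J. High Energy Phys. (2016), no.~3, 181.

\bibitem{NO} N.~Nekrasov and A.~Okounkov,
\emph{Seiberg--Witten theory and random partitions},
in: The unity of mathematics, Birkh\"auser, 2006.

\bibitem{Scholl} A.~J. Scholl,
\emph{Motives for modular forms}, Invent. Math. \textbf{100} (1990).

\bibitem{Siebert} B.~Siebert,
\emph{Virtual fundamental classes, global normal cones and Fulton's
canonical classes}, in: Frobenius manifolds, Vieweg, 2004.

\bibitem{Sreekantan} R.~Sreekantan,
\emph{Relations among Heegner cycles on families of abelian surfaces},
Compositio Math. \textbf{127} (2001).

\bibitem{Zemel} S.~Zemel,
\emph{A Gross--Kohnen--Zagier type theorem for higher-codimensional
Heegner cycles}, Res. Number Theory \textbf{1} (2015).

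\end{thebibliography}
\end{document}
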